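\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cF}{\mathcal{F}}

\title{Randomly growing search trees: a short proof of the\\ strong limit theorem for the boundary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"ubel proved that the centered and integrated boundary functions of a growing random binary search tree converge
uniformly with probability~1, and he expressed the limit through the Doob-Martin limit of the trees. We derive both the
convergence and the representation from a single second moment bound for real-valued martingales. The bound holds because
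no node is inserted twice. We also correct a constant in the representation and obtain a rate of convergence.

\medskip\noindent
\textbf{Keywords:} Markov chains, martingales, search trees, silhouette, strong limit theorems.
\end{abstract}

\section{Introduction}\label{sec:intro}

The binary search tree (BST) algorithm stores its input values one after the other, and a value never moves once it has been
stored. Independent input with a fixed continuous distribution therefore produces a Markov chain of nested binary trees, whose
early steps remain visible at all later times. The shape of such a tree is recorded by its \emph{boundary function}, or
silhouette, which assigns to each infinite path from the root the depth at which the path leaves the tree.

The simplest example of a functional that remembers the early steps is the mean value of the boundary function. For the tree
with $n$ nodes, this mean value minus the $n$th harmonic number is a martingale with a non-degenerate limit. If we integrate only
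over the paths to the left of a given path, then the same centering leads to a random continuous function $Y_n$, and we may ask
whether these functions converge.

The martingale just mentioned was found by \citet{GrSilh}, following the treatment of Quicksort by \citet{Regnier}; the same
paper establishes convergence in distribution for the integrated silhouette. \citet{EGW} identified the Doob-Martin limit
$X_\infty$ of the trees as a random probability measure on the set of paths. Building on this, \citet[Theorem~10]{GrPers} showed
that $Y_n$ converges uniformly with probability~1 to an explicit function of $X_\infty$. His proof, the only one we know of, starts
from the limit. He constructs it as a sum of two random series and proves continuity and integrability by chaining and a branching
random walk estimate. He then computes conditional expectations of the series, using beta distributions obtained in
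\citet{GrMtree}, and applies the convergence theorem for martingales with values in a separable Banach space.

In the present note we start from the transition rule of the chain and use one family of real-valued martingales, indexed by a
node and a depth $m$. Their variances, summed over time, are bounded by a deterministic geometric series over the nodes. The case
$m=0$ gives uniform convergence, and letting $m\to\infty$ gives the limit. None of the steps listed above is needed, and neither
is the distribution of $X_\infty$.

Section~\ref{sec:summ} fixes the notation and describes the limit. Section~\ref{sec:limit} contains the martingale bound and the
theorem. In the last section we add a rate of convergence and indicate the origin of the ideas that we have borrowed.

\section{A brief summary of search trees}\label{sec:summ}

Let $\bV=\{0,1\}^\star$ be the set of nodes. We write $|v|$ for the depth of $v$, $v0$ and $v1$ for its children, $\emptyset$ for
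the root, and $w\ge v$ if $v$ is a prefix of $w$. The path space $\partial\bV=\{0,1\}^\infty$ carries the product topology, and
$C(\partial\bV)$ is the space of continuous real functions on it, with the supremum norm $\|\cdot\|_\infty$. Let $A_v$ be the set
of paths through $v$ and let $\lambda$ be the probability measure with $\lambda(A_v)=2^{-|v|}$.

A binary tree $x$ is a finite subset of $\bV$ that is closed under taking prefixes. Its set $\partial x$ of external nodes consists
of the nodes outside $x$ whose proper prefixes are all in $x$. The boundary function of $x$ counts the nodes of $x$ on a path,
\[
  B_x=\sum_{w\in x}1_{A_w}.
\]
The BST chain starts with the empty tree $X_0$ and grows by $X_{n+1}=X_n\cup\{V_{n+1}\}$ where, given
$\cF_n=\sigma(X_0,\ldots,X_n)$, the node $V_{n+1}$ is uniformly distributed on $\partial X_n$. Let
$N_n(z)=\#\{w\in X_n:\,w\ge z\}$. An insertion replaces one external node by its two children. Hence, by induction, whenever
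$G_n(z):=\{w\in\partial X_n:\,w\ge z\}$ is not empty,
\begin{equation}\label{eq:group}
  \#G_n(z)=N_n(z)+1,\quad\text{and the sets $A_w$, $w\in G_n(z)$, partition $A_z$.}
\end{equation}

The limit $X_\infty$ of \citet{EGW} is the random probability measure on $\partial\bV$ for which, with probability~1,
\begin{equation}\label{eq:Xinfty}
  N_n(v)/n\;\to\;X_\infty(A_v)>0\quad\text{for all }v\in\bV.
\end{equation}
We recall the familiar reason for its existence. Generate the chain from independent input values $\eta_1,\eta_2,\ldots$, uniform
on $I_\emptyset=(0,1)$. The first value in $I_v$ is stored at $v$ and cuts $I_v$ into non-empty open intervals $I_{v0}$ and
$I_{v1}$. Then $N_n(v)=\#\{i\le n:\,\eta_i\in I_v\}$, and by the Glivenko-Cantelli theorem \eqref{eq:Xinfty} holds with
$X_\infty(A_v)$ the length of $I_v$.

Let $H(n)=\sum_{j=1}^n1/j$, $H(0)=0$. By~\eqref{eq:Xinfty}, with probability~1 every node eventually belongs to $X_n$, and
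\begin{equation}\label{eq:Hlim}
  H\bigl(N_n(v)\bigr)-H(n)\;\to\;\log X_\infty(A_v)\quad\text{for all }v\in\bV.
\end{equation}

With $\prec$ the strict lexicographic order on $\partial\bV$, the functions of interest are
\[
  Y_n(u):=\int_{\{t\,\prec\,u\}}\bigl(B_{X_n}(t)-H(n)\bigr)\,\lambda(dt),\quad u\in\partial\bV.
\]
For $u=(u_k)_{k\in\bN}$ let $K(u)=\{k:\,u_k=1\}$ and $u(k)=(u_1,\ldots,u_{k-1},0)$. Sorting the paths $t\prec u$ by the first
position in which they differ from $u$, we see that the range of integration is the disjoint union of the sets $A_{u(k)}$,
$k\in K(u)$. Thus
\begin{equation}\label{eq:dyadic}
  Y_n(u)=\sum_{k\in K(u)}M_n\bigl(u(k)\bigr),\quad\text{where }\ M_n(v):=\int_{A_v}\bigl(B_{X_n}-H(n)\bigr)\,d\lambda .
\end{equation}

To describe the limit, put $\xi_w=X_\infty(A_{w0})/X_\infty(A_w)$ and $C(s)=1+\frac12\bigl(\log s+\log(1-s)\bigr)$, and let
\begin{gather}
  L_\infty(v):=\lim_{m\to\infty}\sum_{w\ge v,\,|w|<m}2^{-|w|}C(\xi_w),\qquad
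  \phi(v):=2^{-|v|}\bigl(|v|+\log X_\infty(A_v)\bigr),\label{eq:Lphi}\\
  Y'_\infty(u):=\sum_{k\in K(u)}L_\infty\bigl(u(k)\bigr),\qquad
  Y''_\infty(u):=\sum_{k\in K(u)}\phi\bigl(u(k)\bigr).\label{eq:YY}
\end{gather}
The convergence of these series is part of Theorem~\ref{thm:main}. Directly from the definitions,
\begin{equation}\label{eq:tele}
  \phi(w0)+\phi(w1)-\phi(w)=2^{-|w|}C(\xi_w).
\end{equation}

\medskip\noindent
\textbf{Remark.} In \citet{GrPers} the terms of $Y''_\infty$ are printed as $2^{-k}\log\bigl(2^kX_\infty(A_{u(k)})\bigr)$. The
factor $2^k$ should be $e^k$, as in~\eqref{eq:Lphi}; this is also what the last display in the proof of Theorem~10 of that paper
requires. For a check, take $u=(1,0,0,\ldots)$. We will see that $Y_\infty(u)$ and $Y'_\infty(u)$ are $L^2$-limits of centered
martingales, so $Y''_\infty(u)$ must have mean~0. This is true of $\frac12(1+\log\eta_1)$ but not of $\frac12\log(2\eta_1)$. The
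two versions differ only by the deterministic continuous function $(1-\log2)\sum_{k\in K(u)}k2^{-k}$.\hfill$\triangleleft$

\section{The strong limit theorem}\label{sec:limit}

From martingale theory we use Doob's theorem that a real martingale $(D_n)$ with $\sup_n\E D_n^2\le c<\infty$ converges almost
surely and in $L^2$, and satisfies $\E\sup_nD_n^2\le4c$.

For $v,w\in\bV$ let $a_v(w)=\lambda(A_v\cap A_w)$, and for $m,n\in\bN_0$ let
\[
  D^m_n(v):=\sum_{w\in X_n,\,|w|\ge m}a_v(w)\;-\;\sum_{|z|=m}a_v(z)\,H\bigl(N_n(z)\bigr).
\]
In words, we cut the tree at depth $m$, center the boundary function of each remaining subtree by the harmonic number of its size,
and integrate over $A_v$. In particular, $D^0_n(v)=M_n(v)$.

\begin{lemma}\label{lem:mart}
For all $v\in\bV$ and $m\in\bN_0$, $(D^m_n(v),\cF_n)_{n\in\bN_0}$ is a centered martingale. It converges almost surely and in
$L^2$ to a limit $D^m_\infty(v)$ and, with $k=|v|$,
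\[
  \E\sup_nD^m_n(v)^2\;\le\;4\sum_{|w|\ge m}a_v(w)^2\;=\;4\cdot
  \begin{cases}(k+2)\,4^{-k},&\text{if }m=0,\\ 2^{1-m-k},&\text{if }m\ge k.\end{cases}
\]
\end{lemma}

\begin{proof}
We abbreviate $D^m_n(v)$ to $D_n$ and $a_v$ to $a$. Given $\cF_n$, let $\delta(w)$ be the value of $D_{n+1}-D_n$ if the node
$w\in\partial X_n$ is inserted. If $|w|<m$ then $\delta(w)=0$. Every other external node belongs to exactly one of the groups
$G_n(z)$, $|z|=m$, and for $w\in G_n(z)$ we obtain from~\eqref{eq:group}
\[
  \delta(w)\;=\;a(w)-\frac{a(z)}{N_n(z)+1}\;=\;a(w)-\frac1{\#G_n(z)}\sum_{w'\in G_n(z)}a(w').
\]
Subtracting from finitely many numbers their average makes their sum zero and does not increase the sum of their squares. As
$V_{n+1}$ is uniform on $\partial X_n$, it follows that
\begin{equation}\label{eq:incr}
  \E[D_{n+1}-D_n|\cF_n]=0,\qquad \E(D_{n+1}-D_n)^2\le\E\bigl(a(V_{n+1})^2\,1_{\{|V_{n+1}|\ge m\}}\bigr).
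\end{equation}
Now $D_0=0$, martingale increments are orthogonal, and the nodes $V_1,V_2,\ldots$ are pairwise distinct. Hence
$\E D_n^2\le\sum_{|w|\ge m}a(w)^2$ for all $n$. To evaluate the sum, note that a level $j<k$ contributes $4^{-k}$, from the ancestor
of $v$, and a level $j\ge k$ contributes $2^{j-k}4^{-j}=2^{-j-k}$, from the descendants of $v$. Doob's theorem completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
With probability~1, the limits in~\eqref{eq:Lphi} exist, the series in~\eqref{eq:YY} converge absolutely and uniformly to continuous
functions, and $Y_n$ converges in $\bigl(C(\partial\bV),\|\cdot\|_\infty\bigr)$ to $Y_\infty=Y'_\infty+Y''_\infty$ as $n\to\infty$.
Moreover, $\|Y'_\infty\|_\infty$ and $\|Y''_\infty\|_\infty$ are in $L^2$, and $\E\|Y_n-Y_\infty\|_\infty^2\to0$.
\end{theorem}

\begin{proof}
For the convergence we use Lemma~\ref{lem:mart} with $m=0$. Let $M_\infty(v)=D^0_\infty(v)$ and
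$\rho_k=\max_{|v|=k}\sup_n|M_n(v)|$. Bounding a maximum of $2^k$ squares by their sum gives
\[
  \E\rho_k^2\le4(k+2)\,2^{-k},
\]
so $\sum_k\rho_k$ is in $L^2$ and hence almost surely finite. The series in~\eqref{eq:dyadic} therefore converges uniformly in $u$,
also for $n=\infty$, where we take it as the definition of $Y_\infty$. Its $k$th term depends on $u_1,\ldots,u_k$ only, so $Y_n$ and
$Y_\infty$ are continuous. Further,
\begin{equation}\label{eq:dom}
  \|Y_n-Y_\infty\|_\infty\;\le\;\sum_{k=1}^\infty\,\max_{|v|=k}\bigl|M_n(v)-M_\infty(v)\bigr|.
\end{equation}
The $k$th term on the right tends to 0 almost surely and is at most $2\rho_k$. By dominated convergence, the sum tends to 0 almost
surely and in $L^2$.

To identify the limit, fix $v$ and $m\ge|v|$. Each level of $\bV$ contributes $2^{-|v|}$ to $\sum_wa_v(w)$. Thus, as soon as $X_n$
contains all nodes of depth less than $m$,
\[
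  M_n(v)-D^m_n(v)\;=\sum_{z\ge v,\,|z|=m}2^{-m}\Bigl(m+H\bigl(N_n(z)\bigr)-H(n)\Bigr).
\]
We let $n\to\infty$, using~\eqref{eq:Hlim}, and then telescope with~\eqref{eq:tele}:
\begin{equation}\label{eq:ident}
  M_\infty(v)-D^m_\infty(v)\;=\sum_{z\ge v,\,|z|=m}\phi(z)\;=\;\phi(v)+\sum_{w\ge v,\,|w|<m}2^{-|w|}C(\xi_w).
\end{equation}
By the lemma, $\sum_{m\ge|v|}\E D^m_\infty(v)^2<\infty$, so $D^m_\infty(v)\to0$ almost surely and in $L^2$ as $m\to\infty$. Hence
the limit $L_\infty(v)$ exists in both senses, and
\begin{equation}\label{eq:Minfty}
  M_\infty(v)=L_\infty(v)+\phi(v).
\end{equation}

It remains to split the series for $Y_\infty$ accordingly. Comparing~\eqref{eq:Minfty} with the case $m=|v|$ of~\eqref{eq:ident}
shows that $L_\infty(v)=D^{|v|}_\infty(v)$. So, by the lemma again, $\sigma_k=\max_{|v|=k}|L_\infty(v)|$ satisfies
$\E\sigma_k^2\le8\cdot2^{-k}$, and $\sum_k\sigma_k$ is in $L^2$. The $k$th terms of the series in~\eqref{eq:YY} are bounded by
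$\sigma_k$ and $\rho_k+\sigma_k$ respectively. This gives the assertions on $Y'_\infty$ and $Y''_\infty$, and~\eqref{eq:Minfty}
yields $Y_\infty=Y'_\infty+Y''_\infty$.
\end{proof}

\section{Comments and complements}\label{sec:compl}

\noindent\textbf{(a)} Besides Theorem~10 of \citet{GrPers}, the argument delivers the auxiliary results on which that theorem was
based, namely the existence, continuity and integrability statements in Lemmas~5, 8 and~9 there. The case $v=\emptyset$
of~\eqref{eq:Minfty} is Theorem~6 of the same paper.

\medskip
\noindent\textbf{(b)} A rate of convergence comes at little extra cost. Summing~\eqref{eq:incr} from time $n$ onwards, with $m=0$,
and using $\sum_{|v|=k}a_v(w)^2\le4^{-|w|}$, we get for every $k$
\[
  \E\max_{|v|=k}\bigl(M_\infty(v)-M_n(v)\bigr)^2\;\le\;\E\sum_{w\notin X_n}4^{-|w|}\;=\;2\,\E Q_n,\quad\text{where }\
  Q_n:=\sum_{w\in\partial X_n}4^{-|w|}.
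\]
Inserting $w$ lowers $Q_n$ by $4^{-|w|}/2$, so that $\E Q_n=\prod_{j=1}^n\bigl(1-\frac1{2j}\bigr)\le e^{-H(n)/2}\le n^{-1/2}$. We apply
this bound to the terms of~\eqref{eq:dom} with $k\le\log_2n$, and the bound $2\rho_k$ to the others. The result is
\[
  \bigl(\E\|Y_n-Y_\infty\|_\infty^2\bigr)^{1/2}=O\bigl(n^{-1/4}\log n\bigr).
\]

\medskip
\noindent\textbf{(c)} Several ingredients are taken from earlier work. The martingale $M_n(\emptyset)$ and the splitting of the
integrated silhouette at a fixed depth are in \citet[Theorem~2 and equation~(19)]{GrSilh}; there the $L^2$-bound comes from a
recursion for the variances. The decomposition~\eqref{eq:dyadic}, the estimate of a maximum over one level by a sum of squares, and
the telescoping~\eqref{eq:tele} all occur in \citet{GrPers}, where the last two are applied to the limit variables.

Adding up the variances of a growth martingale over sites instead of times is a known device too. It is familiar from internal
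diffusion limited aggregation, see \citet{JLS}, and \citet[Section~4.4]{GS} use it, with weights $2^{-\text{depth}}$ and a
truncation in depth, for the profile of a class of recursive trees. What we add is the centering within groups in
Lemma~\ref{lem:mart}, through which one such bound controls both the functions $Y_n$, uniformly in $n$, and the remainder in the
series for their limit.

\end{document}
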